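\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tA}{\widetilde{\mathcal A}}
\newcommand{\tN}{\widetilde{\mathcal N}}
\newcommand{\dist}{\operatorname{dist}}

\title{Semi-discrete approximation of Aubry sets\\ through the Ma\~n\'e potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camilli and Mendico proved that, for a Tonelli Lagrangian on the flat torus
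with finitely many static classes, the Aubry sets of the time-discretized
action accumulate only on the continuous Aubry set. We give a short,
elementary proof by establishing a stronger statement: the discrete Ma\~n\'e
potentials converge uniformly to the continuous one. The argument stops an
almost optimal chain when it first reaches a level set, and then passes to
the limit. It needs no smooth or strict subsolution, no rate of convergence
and no chain recurrence. The upper limit of the Ma\~n\'e sets and the two
full convergence theorems of Camilli and Mendico are recovered as well.

\medskip
\noindent\textbf{2020 AMS:} 35F21; 37J51; 49L25; 49M25.
\end{abstract}

\section{Introduction}

The minimizing dynamics of a Tonelli Lagrangian $L$ at the critical value
$\alpha$ is encoded in the Ma\~n\'e potential $\Phi(x,y)$, the infimum of
the action of $L+\alpha$ over curves going from $x$ to $y$ in free time
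\cite{CI,Fathi,Sorrentino}. The orbits that realize $\Phi$ form the Ma\~n\'e
set $\tN$. Those along which $\Phi(x,y)+\Phi(y,x)$ also vanishes form the
Aubry set $\tA$, and the same relation splits this set into static classes.

The second condition is fragile. Mather \cite{Mather} showed that the Aubry
set need not be upper semicontinuous in $L$, and Bernard \cite{Bernard} proved
that it is so under a hypothesis that covers finitely many static classes.
The same question arises for the discrete Aubry--Mather model
\cite{Gomes,GT,ST}, where the action is $\sum_k\tau L(x_k,v_k)$ with
$x_{k+1}=x_k+\tau v_k$. Its critical value and weak KAM solutions were
studied, as $\tau\to0$, by Su and Thieullen \cite{ST}. Camilli and Mendico
\cite{CM} considered its Ma\~n\'e and Aubry sets $\tN^\tau$ and $\tA^\tau$.
Their central result \cite[Theorem~5.4]{CM} is that
\begin{equation}\label{eq:main}
  \limsup_{\tau\to0}\tA^\tau\subset\tA
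  \qquad\text{if there are finitely many static classes.}
\end{equation}
We give a simpler proof of \eqref{eq:main}, and obtain the three other
convergence theorems of \cite{CM} along the way.

\emph{Ma\~n\'e set.} Minimizing chains follow an Euler scheme for the
Hamiltonian flow, so they converge to orbits. This gives
$\limsup_{\tau\to0}\tN^\tau\subset\tN$ for every $L$
(Theorem~\ref{thm:mane}).

\emph{Aubry set.} Let $\Psi$ be a limit of the discrete Ma\~n\'e potentials
$\Phi_\tau$. We show that the error $f=\Phi(x,\cdot)-\Psi(x,\cdot)$ takes on
the Aubry set every value strictly between $0$ and its maximum
(Lemma~\ref{lem:key}). Since $f$ is constant on each static class, it
vanishes when the classes are finite in number. Thus $\Phi_\tau\to\Phi$, and
\eqref{eq:main} follows by taking limits in the definition of a static
configuration (Theorem~\ref{thm:aubry}).

\emph{Full convergence.} We recover the convergence $\tA^\tau\to\tA$ for a
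single equilibrium or periodic orbit (Theorem~\ref{thm:single}), and for
equilibria with a quadratic gap (Theorem~\ref{thm:gap}), without using
minimizing measures.

The proof of \eqref{eq:main} in \cite{CM} determines the sign of the increment
of a Lyapunov function over a single time step. That increment has order
$\tau$, so all errors have to be of smaller order. For this purpose it uses
Bernard's theorem on $C^{1,1}$ critical subsolutions that are strict off the
Aubry set \cite{BernardC11}, the description of $\tA$ by the differential of
such a subsolution, the $O(\tau)$ rate for the critical value, the
compactness of discrete weak KAM solutions, and closed chains with
calibration defect at most $\tau^2$. We pass to the limit first, so errors
that merely tend to zero are harmless. A Lipschitz bound for $\Phi_\tau$, the
triangle inequality and the elementary Lemma~\ref{lem:limit} then replace
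these tools. Beyond the basic facts recalled in Section~\ref{sec:cont}, the
only result we assume is the existence of the additive eigenvalue that enters
the definition of the discrete sets.

The use of a level that a difference of subsolutions omits on the Aubry set
is not new. It underlies \cite{CM} and comes from \cite[Section~3]{Bernard},
where it is credited to Fathi, Figalli and Rifford \cite{FFR}. Bernard also
uses the monotonicity of such a difference along calibrated orbits, and their
limit sets, within Conley's theory of chain recurrence; see
\cite[Proposition~6.4]{Benaim} for the corresponding principle on Lyapunov
functions. Our contribution is to apply the idea to the error in the
potential, where a first-passage argument suffices. The convergence
$\Phi_\tau\to\Phi$ is not stated in \cite{CM}. The preliminary devices, namely
subdividing fast steps, sampling curves and the discrete Euler--Lagrange
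equation, are those of \cite{ST,CM}, and we prove what we need. We do not
revisit the results of \cite{CM} on Mather measures. For other approximations
of the Mather and Aubry sets, see \cite{CM2,TY}.

\smallskip

Sections~\ref{sec:cont} and~\ref{sec:disc} present the continuous and the
discrete settings. Section~\ref{sec:mane} treats the Ma\~n\'e set and
Section~\ref{sec:aubry} the Aubry set. Limits of sets are defined in
Appendix~\ref{sec:sets}.

\section{Continuous Aubry--Mather theory}\label{sec:cont}

The facts stated without proof in this section are classical
\cite{CI,Fathi,Sorrentino}. Let $X=\T\times\R^d$, with the flat product metric,
and $X_R=\T\times\overline B_R$. Let $H\in C^2(\T\times\R^d)$ be uniformly
superlinear in $p$, with $D^2_{pp}H$ positive definite. Its Legendre transform
$L$ has the same properties. The Euler--Lagrange flow is written
$\phi_t(z)=(\gamma_z(t),\dot\gamma_z(t))$, $z\in X$. The change of variables
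$p=D_vL(x,v)$ satisfies
\[
  v=D_pH(x,p),\qquad D_xL(x,v)=-D_xH(x,p),
\]
and conjugates $\phi_t$ to the flow of the $C^1$ vector field
$F=(D_pH,-D_xH)$. Every orbit is bounded, because $H$ is conserved.

The critical value $\alpha=\alpha(H)$ and the Ma\~n\'e potential are given by
\begin{align}
  -\alpha&=\inf_{\xi(0)=\xi(T)}\frac1T\int_0^TL(\xi,\dot\xi)\,dt,
  \label{eq:alpha}\\
  \Phi(x,y)&=\inf_{\xi(0)=x,\ \xi(T)=y}
  \int_0^T\bigl(L(\xi,\dot\xi)+\alpha\bigr)\,dt.\label{eq:Phi}
\end{align}
Here $T>0$ is free and $\xi\in C^1([0,T];\T)$; absolutely continuous curves give
the same infima. The function $\Phi$ is finite and continuous, is zero on the
diagonal, and obeys the triangle inequality. Hence
$\delta(x,y):=\Phi(x,y)+\Phi(y,x)$ is a pseudometric.

\begin{definition}
A trajectory $\gamma=\gamma_z$ is \emph{semistatic} on an interval $J$ if
\[
  \int_a^b\bigl(L(\gamma,\dot\gamma)+\alpha\bigr)\,dt=\Phi(\gamma(a),\gamma(b))
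  \qquad\text{for all }a<b\text{ in }J.
\]
It is \emph{static} if it is semistatic on $\R$ and
$\delta(\gamma(a),\gamma(b))=0$ for all $a<b$. The Ma\~n\'e set $\tN$ and the
Aubry set $\tA$ consist of the $z\in X$ for which $\gamma_z$ is, respectively,
semistatic on $\R$ and static. The projection of $\tA$ to $\T$ is denoted by
$\mathcal A$. The \emph{static classes} are the classes of the relation
$\delta=0$ on $\mathcal A$.
\end{definition}

Both $\tN$ and $\tA$ are nonempty, compact and invariant. On an interval where
$\gamma$ is semistatic,
\begin{equation}\label{eq:add}
  \Phi(\gamma(a),\gamma(b))+\Phi(\gamma(b),\gamma(c))=\Phi(\gamma(a),\gamma(c))
  \qquad(a<b<c).
\end{equation}
A \emph{critical subsolution} is a function $u$ with $u(y)-u(x)\le\Phi(x,y)$
for all $x,y$. If $\delta(x,y)=0$, the two bounds
$-\Phi(y,x)\le u(y)-u(x)\le\Phi(x,y)$ coincide. Therefore \emph{the difference
of two critical subsolutions is constant on each static class}.

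The next property is well known; see for instance \cite{CP}.

\begin{lemma}\label{lem:limit}
If $\gamma=\gamma_z$ is semistatic on $(-\infty,0]$, then $\gamma(t_n)$
converges to a point of $\mathcal A$ for some sequence $t_n\to-\infty$. The
same holds for $[0,\infty)$, with $t_n\to+\infty$.
\end{lemma}

\begin{proof}
Choose $t_n\to-\infty$ such that $t_n-t_{n+1}\to\infty$ and $\phi_{t_n}(z)$
converges. Then $\gamma(t_n+\cdot)$ converges locally in $C^1$ to a trajectory
$\eta$, which is semistatic on $\R$. Fix $a<b$ and apply \eqref{eq:add}, for
large $n$, at the times $t_{n+1}+a<t_{n+1}+b<t_n+a$. In the limit,
$\delta(\eta(a),\eta(b))=\Phi(\eta(a),\eta(a))=0$, so $\eta$ is static. For
$[0,\infty)$, take $t_{n+1}-t_n\to\infty$ and exchange $t_n$ with $t_{n+1}$.
\end{proof}

\section{Discrete Aubry--Mather theory}\label{sec:disc}

Let $\tau\in(0,1)$. There is exactly one number $\bar L(\tau)$ for which the
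equation
\begin{equation}\label{eq:LO}
  u_\tau(y)+\tau\bar L(\tau)
  =\min\bigl\{u_\tau(x)+\tau L(x,v):\ (x,v)\in X,\ x+\tau v=y\bigr\}
\end{equation}
has a solution $u_\tau\in C(\T)$ \cite[Theorem~9]{ST}. We fix one such
solution.

A \emph{configuration} is a sequence of \emph{steps} $z_k=(x_k,v_k)\in X$,
indexed by an interval of $\Z$, with $x_{k+1}=x_k+\tau v_k$. If there is a last
step, this formula defines its endpoint. Specifying $v_k$ is equivalent to
specifying $x_{k+1}$ and the winding number used in \cite{CM}. For $j<k$, the
segment $z_j,\dots,z_{k-1}$ is a \emph{chain} from $x_j$ to $x_k$, of
\emph{cost}
\[
  S(j,k):=\sum_{i=j}^{k-1}\tau\bigl(L(z_i)-\bar L(\tau)\bigr).
\]
The discrete Ma\~n\'e potential $\Phi_\tau(x,y)$ is the infimum of the costs of
all chains from $x$ to $y$. It obeys the triangle inequality, by
concatenation.

Summing \eqref{eq:LO} along a chain gives
$\Phi_\tau(x,y)\ge u_\tau(y)-u_\tau(x)$. Choosing minimizers in \eqref{eq:LO}
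one after another, backward from any point, we therefore obtain a
configuration $(z_k)_{k<0}$ with
\begin{equation}\label{eq:cal}
  S(j,k)=u_\tau(x_k)-u_\tau(x_j)=\Phi_\tau(x_j,x_k)\qquad(j<k\le0).
\end{equation}
These costs are bounded, and the step $(x,0)$ costs at least
$\Phi_\tau(x,x)\ge0$. Hence
\begin{equation}\label{eq:Lbar}
  \min L\le\bar L(\tau)\le L(x,0)\qquad\text{for all }x\in\T.
\end{equation}

\subsection{Discrete Ma\~n\'e and Aubry sets}

\begin{definition}
A configuration is \emph{semistatic} if $S(j,k)=\Phi_\tau(x_j,x_k)$ for every
segment. It is \emph{static} if moreover
\begin{equation}\label{eq:static}
  \Phi_\tau(x_j,x_k)+\Phi_\tau(x_k,x_j)=0\qquad(j<k).
\end{equation}
The sets $\tN^\tau$ and $\tA^\tau$ consist of the steps of, respectively, the
semistatic and the static configurations indexed by $\Z$.

We call a configuration \emph{almost semistatic} if every segment satisfies
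$S(j,k)\le\Phi_\tau(x_j,x_k)+\tau$ and has least cost among the chains with
the same endpoints and the same number of steps.
\end{definition}

Semistatic configurations are almost semistatic. The weaker notion is needed
because the infimum defining $\Phi_\tau$ may not be attained. Set
\[
  A:=\max_{X_1}|L|,\qquad B:=A+\max\{0,-\min L\},\qquad
  \kappa:=\max\{1,A+K\},
\]
where $K>0$ is such that $L(x,v)\ge(B+1)|v|-K$ on $X$. This $\kappa$ is the
velocity bound of \cite{CM}. Let $\Lambda$ be a Lipschitz constant of $L$ on
$X_{\kappa+2}$.

\begin{lemma}\label{lem:apriori}
For every $\tau\in(0,1)$:
\begin{enumerate}
\item Any two points $x,y$ are joined by almost semistatic chains of cost
arbitrarily close to $\Phi_\tau(x,y)$.
\item Almost semistatic configurations lie in $X_{\kappa+1}$, and semistatic
ones in $X_\kappa$.
\item $\Phi_\tau$ is $2\Lambda$-Lipschitz in each variable, and
$0\le\Phi_\tau(x,x)\le B\tau$.
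\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a chain of cost at most $\Phi_\tau(x,y)+\varepsilon$, where
$0<\varepsilon\le\tau$. Replace it by a cheapest chain with the same endpoints
and length, which exists by superlinearity. Each segment is then cheapest for
its own endpoints and length. If a segment cost more than
$\Phi_\tau(x_j,x_k)+\tau$, replacing it would bring the total cost below
$\Phi_\tau(x,y)$.

(2) Cut a step $(x,v)$ of the configuration into $N=\lfloor|v|\rfloor+1$ steps
of velocity $v/N$. Comparing costs gives
$L(x,v)-\bar L(\tau)\le N(A-\bar L(\tau))+1$. By \eqref{eq:Lbar},
$L(x,v)\le A+B|v|+1$, so $|v|\le\kappa+1$. For a semistatic configuration the
final term $1$ is absent from these three inequalities.

(3) Take a chain as in (1) and $|h|\le\tau$. Adding $(0,h/\tau)$ to its last
step moves its endpoint by $h$. Adding $(h,-h/\tau)$ to its first step moves
its starting point by $h$. Either operation changes the cost by at most
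$\tau\Lambda(|h|+|h|/\tau)\le2\Lambda|h|$. This gives the Lipschitz bound for
displacements up to $\tau$, and hence for all displacements. Finally, the step
$(x,0)$ costs at most $B\tau$.
\end{proof}

\subsection{Consistency}

The first assertion below is contained in \cite[Theorem~9]{ST}. We include a
proof, since it comes almost for free with the second.

\begin{lemma}\label{lem:consistency}
As $\tau\to0$, we have $\bar L(\tau)\to-\alpha$ and
$\limsup\Phi_\tau(x,y)\le\Phi(x,y)$ for all $x,y\in\T$.
\end{lemma}

\begin{proof}
Given $\xi\in C^1([0,T];\T)$, let $N=\lceil T/\tau\rceil$ and $h=T/N$. Consider
the chain $x_k=\xi(kh)$, $v_k=\tau^{-1}\int_{kh}^{(k+1)h}\dot\xi\,dt$,
$0\le k<N$. As $\tau\to0$, we have $h/\tau\to1$ and $v_k-\dot\xi(kh)\to0$
uniformly in $k$. By convergence of Riemann sums and \eqref{eq:Lbar},
\begin{equation}\label{eq:sample}
  \Phi_\tau(\xi(0),\xi(T))\le\int_0^TL(\xi,\dot\xi)\,dt-T\bar L(\tau)+o(1).
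\end{equation}
For closed $\xi$ the left side is nonnegative, so \eqref{eq:alpha} gives
$\limsup\bar L(\tau)\le-\alpha$.

Conversely, the configuration \eqref{eq:cal} lies in $X_\kappa$. Using the
curves $t\mapsto x_k+tv_k$, $0\le t\le\tau$, and the triangle inequality for
$\Phi$, we get for every $m\ge1$
\[
  \Phi(x_{-m},x_0)\le u_\tau(x_0)-u_\tau(x_{-m})
  +m\tau\bigl(\bar L(\tau)+\alpha+\Lambda\kappa\tau\bigr).
\]
Letting $m\to\infty$ shows that $\bar L(\tau)\ge-\alpha-\Lambda\kappa\tau$. Thus
$\bar L(\tau)\to-\alpha$, and the second assertion follows from
\eqref{eq:sample} and \eqref{eq:Phi}.
\end{proof}

\section{Convergence of the Ma\~n\'e set}\label{sec:mane}

The next lemma applies both to configurations indexed by $\Z$ and to the
finite chains of Lemma~\ref{lem:apriori}(1).

\begin{lemma}\label{lem:flow}
Let $\tau_n\to0$, and let $(z^n_k)_{k\in I_n}$ be almost semistatic for
$\tau_n$, with costs $S^n$. Assume that $0\in I_n$ and $z^n_0\to z$, and put
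$\gamma=\gamma_z$. If $j_n\in I_n$ and $j_n\tau_n\to a\in\R$, then
$z^n_{j_n}\to\phi_a(z)$. If also $k_n\in I_n$ and $k_n\tau_n\to b\in(a,\infty)$,
then
\begin{equation}\label{eq:flow}
  \lim_{n\to\infty}S^n(j_n,k_n)
  =\int_a^b\bigl(L(\gamma,\dot\gamma)+\alpha\bigr)\,dt
  =\Phi(\gamma(a),\gamma(b)).
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $n$ where possible, and set $p_k=D_vL(z_k)$. If
$k,k+1\in I$, the minimality of the segment $z_k,z_{k+1}$ shows that $h=0$
minimizes $L(x_k,v_k+h)+L(x_{k+1}+\tau h,v_{k+1}-h)$. Hence
$p_{k+1}=p_k+\tau D_xL(z_{k+1})$, and in Hamiltonian variables
\[
  x_{k+1}=x_k+\tau D_pH(x_k,p_k),\qquad
  p_{k+1}=p_k-\tau D_xH(x_{k+1},p_{k+1}).
\]
Let $\zeta(t)$ be the Hamiltonian orbit corresponding to $z$. Lift it and
$\zeta_k=(x_k,p_k)$ to $\R^{2d}$, so that these equations hold and
$\zeta_0\to\zeta(0)$. By Lemma~\ref{lem:apriori}(2), all momenta stay in a fixed
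ball, over which $F$ is bounded and Lipschitz. Thus
$\zeta_{k+1}=\zeta_k+\tau F(\zeta_k)+O(\tau^2)$, and the points $\zeta(k\tau)$
satisfy the same relation. For $e_k:=|\zeta_k-\zeta(k\tau)|+\tau$ we obtain
$|e_{k+1}-e_k|\le M\tau e_k$, with $M$ independent of $n$ and $k$. Once
$M\tau\le1/2$, it follows that
\[
  e_k\le e_0\exp(2M|k|\tau)\qquad(k\in I).
\]
Since $e_0\to0$, the distance from $z_k$ to $\phi_{k\tau}(z)$ tends to zero,
uniformly for bounded $k\tau$.

This proves the first assertion. As $\bar L(\tau)\to-\alpha$, it also gives the
first equality in \eqref{eq:flow}, by Riemann sums. The integral is at least
$\Phi(\gamma(a),\gamma(b))$ by \eqref{eq:Phi}. The opposite inequality follows
from $S^n(j_n,k_n)\le\Phi_{\tau_n}(x^n_{j_n},x^n_{k_n})+\tau_n$ and
Lemmas~\ref{lem:apriori}(3) and~\ref{lem:consistency}.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.7]{CM}}]\label{thm:mane}
We have $\limsup_{\tau\to0}\tN^\tau\subset\tN$ and
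$\sup_{z\in\tN^\tau}\dist(z,\tN)\to0$ as $\tau\to0$.
\end{theorem}

\begin{proof}
A point $z$ of the upper limit is the limit of the steps $z^n_0$ of semistatic
configurations indexed by $\Z$. Then \eqref{eq:flow} holds for all $a<b$, so
$z\in\tN$. The second statement is equivalent to the first because
$\tN^\tau\subset X_\kappa$; see Appendix~\ref{sec:sets}.
\end{proof}

\section{Convergence of the Aubry set}\label{sec:aubry}

\subsection{Upper Kuratowski limit}

By Lemma~\ref{lem:apriori}(3) and the Arzel\`a--Ascoli theorem, every sequence
$\tau_n\to0$ has a subsequence along which $\Phi_{\tau_n}$ converges uniformly.
Any such limit $\Psi$ is continuous, is zero on the diagonal and obeys the
triangle inequality. Moreover $\Psi\le\Phi$, by Lemma~\ref{lem:consistency}.
Equality is not automatic, since discretization errors could build up along
chains of unbounded duration. The following lemma, which holds for every
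Tonelli Lagrangian, shows that any such loss is visible on the Aubry set.

\begin{lemma}[First passage]\label{lem:key}
Let $\tau_n\to0$ and $\Phi_{\tau_n}\to\Psi$ uniformly. Fix $x,y\in\T$ and put
$f:=\Phi(x,\cdot)-\Psi(x,\cdot)$. Then every $s$ with $0<s<f(y)$ belongs to
$f(\mathcal A)$.
\end{lemma}

\begin{proof}
Join $x$ to $y$ by an almost semistatic chain for $\tau_n$. Give the index $0$
to the first of its steps that ends in $\{f\ge s\}$. The chain then starts at
$x^n_{-m_n}=x$ for some $m_n\ge0$ and, since $f(x)=0$,
\begin{equation}\label{eq:first}
  f(x^n_k)<s\le f(x^n_1)\qquad(-m_n\le k\le0).
\end{equation}
Along a subsequence, $z^n_0\to z$ and $m_n\tau_n\to T\in[0,\infty]$. Put
$\gamma=\gamma_z$. The velocities are bounded, so $x^n_0$ and $x^n_1$ both tend
to $\gamma(0)$, and $f(\gamma(0))=s$.

We claim that $f(\gamma(t))=s$ whenever $-T<t<0$. Let
$k_n=\lfloor t/\tau_n\rfloor$, so that $-m_n<k_n<0$ for large $n$. By
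Lemma~\ref{lem:flow}, $x^n_{k_n}\to\gamma(t)$, and \eqref{eq:first} gives
$f(\gamma(t))\le s$. On the other hand,
\[
  \Phi_{\tau_n}(x,x^n_{k_n})+S^n(k_n,0)\le S^n(-m_n,0)
  \le\Phi_{\tau_n}(x,x^n_0)+\tau_n.
\]
Pass to the limit using \eqref{eq:flow}, and then apply the triangle inequality
for $\Phi$:
\[
  \Psi(x,\gamma(0))-\Psi(x,\gamma(t))\ge\Phi(\gamma(t),\gamma(0))
  \ge\Phi(x,\gamma(0))-\Phi(x,\gamma(t)).
\]
This says that $f(\gamma(t))\ge f(\gamma(0))=s$, and the claim follows.

If $T$ were finite, Lemma~\ref{lem:flow} would give $\gamma(-T)=x$, and
continuity would give $s=f(x)=0$. So $T=\infty$. Then $\gamma$ is semistatic on
$(-\infty,0]$ by \eqref{eq:flow}, and $f\circ\gamma=s$ there.
Lemma~\ref{lem:limit} provides a point of $\mathcal A$ at which $f=s$.
\end{proof}

\begin{assumption}\label{ass:finite}
The number of static classes of $L$ is finite.
\end{assumption}

We can now prove the main result. Its conclusion \eqref{eq:aubry} is
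\cite[Theorem~5.4]{CM}.

\begin{theorem}\label{thm:aubry}
Under Assumption~\ref{ass:finite}, $\Phi_\tau\to\Phi$ uniformly on $\T\times\T$
as $\tau\to0$, and
\begin{equation}\label{eq:aubry}
  \limsup_{\tau\to0}\tA^\tau\subset\tA,\qquad
  \lim_{\tau\to0}\ \sup_{z\in\tA^\tau}\dist(z,\tA)=0.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Psi$, $x$ and $f$ be as in Lemma~\ref{lem:key}. By the triangle
inequalities and $\Psi\le\Phi$, both $\Phi(x,\cdot)$ and $\Psi(x,\cdot)$ are
critical subsolutions. So $f$ is constant on each static class, and the finite
set $f(\mathcal A)$ contains no open interval. Lemma~\ref{lem:key} forces
$f\le0$. As $x$ is arbitrary, $\Psi=\Phi$. This identifies every subsequential
limit, so $\Phi_\tau\to\Phi$ uniformly.

Now let $z$ be the limit of the steps $z^n_0$ of static configurations indexed
by $\Z$, with $\tau_n\to0$. By Theorem~\ref{thm:mane}, $\gamma_z$ is semistatic.
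Given $a<b$, take $j=\lfloor a/\tau_n\rfloor$ and $k=\lfloor b/\tau_n\rfloor$ in
\eqref{eq:static}. By Lemma~\ref{lem:flow} and the uniform convergence of
$\Phi_{\tau_n}$, the limit of this identity is
$\delta(\gamma_z(a),\gamma_z(b))=0$. Hence $z\in\tA$. The second part of
\eqref{eq:aubry} follows because $\tA^\tau\subset X_\kappa$.
\end{proof}

\begin{remark}
The proof is unchanged if we assume only that $(u_1-u_2)(\mathcal A)$ has empty
interior for all critical subsolutions $u_1,u_2$. It therefore also gives the
extension in \cite[Remark~5.5]{CM}. As noted there, this condition always holds
if $d\le2$, or if $d=3$ and $H\in C^{3,1}$. Indeed, $u_1-u_2$ is $1$-Lipschitz
for $\delta$, and in those cases the quotient of $(\mathcal A,\delta)$ has
one-dimensional Hausdorff measure zero \cite[Theorem~1.1]{FFR}.
\end{remark}

\subsection{Lower Kuratowski limit}

The proof of the main theorem is complete. For the two remaining theorems we
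follow the ideas of \cite{CM}, but use a single static configuration in place
of discrete Mather measures. It is produced by the argument of
Lemma~\ref{lem:limit}.

\begin{lemma}\label{lem:nonempty}
For every $\tau\in(0,1)$, the sets $\tA^\tau\subset\tN^\tau$ are compact and
nonempty.
\end{lemma}

\begin{proof}
Since $\Phi_\tau$ is continuous, the semistatic and the static configurations
form closed subsets of the compact space $(X_\kappa)^{\Z}$. This gives
compactness. Next, take the configuration \eqref{eq:cal}. Choose
$r_n\to-\infty$ with $r_n-r_{n+1}\to\infty$ such that $z_{r_n+k}$ converges, for
every $k\in\Z$, to a step $(y_k,w_k)$. The limit configuration is semistatic.
For any $j,k\in\Z$, in either order, \eqref{eq:cal} applies at the indices
$r_{n+1}+j<r_n+k$ for large $n$. It yields
$\Phi_\tau(y_j,y_k)=u_\tau(y_k)-u_\tau(y_j)$, which implies \eqref{eq:static}.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.8]{CM}}]\label{thm:single}
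If $\tA$ is one equilibrium or one periodic orbit, then $\tN=\tA$, and both
$\tA^\tau$ and $\tN^\tau$ converge to this set in the Kuratowski and Hausdorff
senses.
\end{theorem}

\begin{proof}
Let $\gamma$ be semistatic on $\R$, and let $r<a<b<t$. Bound
$\Phi(\gamma(b),\gamma(a))$ by the triangle inequality through $\gamma(t)$ and
then $\gamma(r)$. With \eqref{eq:add}, this gives
$\delta(\gamma(a),\gamma(b))\le\delta(\gamma(r),\gamma(t))$. The right side can
be made arbitrarily small by Lemma~\ref{lem:limit}, because $\mathcal A$ is a
single static class. So $\tN=\tA$, and Theorem~\ref{thm:mane} gives both upper
limits.

Let $z\in\tA$ and $\tau_n\to0$, and choose static configurations
$(z^n_k)_{k\in\Z}$. Along a subsequence, $z^n_0\to z'\in\tA$, and $z=\phi_t(z')$
for some $t$. By Lemma~\ref{lem:flow}, the points
$z^n_{\lfloor t/\tau_n\rfloor}\in\tA^{\tau_n}$ tend to $z$. The sequence
$\tau_n$ was arbitrary, so $\dist(z,\tN^\tau)\le\dist(z,\tA^\tau)\to0$.
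\end{proof}

\begin{theorem}[{\cite[Theorem~5.12]{CM}}]\label{thm:gap}
Suppose that $\tA$ consists of equilibria and that, for some $u_*\in C^2(\T)$,
some $c>0$ and some compact set $\mathcal W\subset X$,
\begin{equation}\label{eq:gap}
  L(x,v)+\alpha-Du_*(x)\cdot v\ge c\,\dist\bigl((x,v),\tA\bigr)^2
  \qquad\text{on }\mathcal W.
\end{equation}
Suppose also that either \textup{(a)} $\mathcal W=X_\kappa$, or \textup{(b)}
$\tA\subset\operatorname{int}\mathcal W$ and Assumption~\ref{ass:finite} holds.
Then there is $\tau_{\rm loc}\in(0,1]$, equal to $1$ in case \textup{(a)}, such
that $\tA^\tau\subset\mathcal W$ for $\tau<\tau_{\rm loc}$. Moreover:
\begin{enumerate}
\item If $\tau<\tau_{\rm loc}$ and $\tau\|D^2u_*\|_\infty<2c$, then
$\bar L(\tau)=-\alpha$ and $\tA\subset\tA^\tau$.
\item Under Assumption~\ref{ass:finite}, $\tA^\tau\to\tA$ in the Kuratowski and
Hausdorff senses.
\end{enumerate}
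\end{theorem}

\begin{proof}
The number $\tau_{\rm loc}$ comes from Lemma~\ref{lem:apriori}(2) in case (a),
and from \eqref{eq:aubry} in case (b). Let $\tau$ be as in (1). Equilibria have
zero velocity, so the distance in \eqref{eq:gap} is at least $|v|$. By Taylor's
formula,
\[
  \tau\bigl(L(x,v)+\alpha\bigr)\ge\tau Du_*(x)\cdot v+\tau c|v|^2
  \ge u_*(x+\tau v)-u_*(x)\qquad\text{on }\mathcal W.
\]
Summing over $m$ steps of a static configuration indexed by $\Z$, we get
\[
  \Phi_\tau(x_0,x_m)+m\tau\bigl(\bar L(\tau)+\alpha\bigr)\ge u_*(x_m)-u_*(x_0).
\]
Letting $m\to\infty$ gives $\bar L(\tau)\ge-\alpha$. If $(x,0)\in\tA$, the
constant curve at $x$ is semistatic, so $L(x,0)+\alpha=\Phi(x,x)=0$. By
\eqref{eq:Lbar}, $\bar L(\tau)=L(x,0)=-\alpha$. The step $(x,0)$ thus has zero
cost, $\Phi_\tau(x,x)=0$, and the constant configuration at $(x,0)$ is static.
This proves (1), and (2) follows from (1) and Theorem~\ref{thm:aubry}.
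\end{proof}

\appendix

\section{Convergence of sets}\label{sec:sets}

For sets $E^\tau\subset X$, the upper limit $\limsup_{\tau\to0}E^\tau$ consists of
the limits of sequences $z_n\in E^{\tau_n}$ with $\tau_n\to0$. The lower limit
consists of the points $z$ with $\dist(z,E^\tau)\to0$. Kuratowski convergence
to $E$ means that both limits equal $E$. Hausdorff convergence means that
\[
  \sup_{z\in E^\tau}\dist(z,E)\to0\qquad\text{and}\qquad
  \sup_{z\in E}\dist(z,E^\tau)\to0.
\]
Suppose that all these sets are nonempty, that $E$ is compact, and that the
$E^\tau$ lie in one compact set. The first condition is then equivalent to
$\limsup_{\tau\to0}E^\tau\subset E$, as one sees by extracting convergent
subsequences. The second is equivalent to
$E\subset\liminf_{\tau\to0}E^\tau$, because the functions $\dist(\cdot,E^\tau)$
are $1$-Lipschitz. So the two notions of convergence agree for the sets
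considered here.

\end{document}
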